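# EXACT PARAMETRIC CORRELATIONS AT THE HARD EDGE OF THE LAGUERRE ENSEMBLE FOR ARBITRARY β

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the parametric two-point function at the hard edge of the Laguerre ensemble, in the Brownian motion model for transmission eigenvalues, for every $\beta>0$ and every admissible edge exponent. The known exact solution is restricted to $\beta=2$. Our result is an integral over particle-hole excitations, whose form factors are equilibrium averages of ratios of characteristic polynomials. For every rational $\beta$, including the orthogonal and symplectic cases, we reduce it to finite-dimensional integrals. We also obtain the conductance correlator of the model beyond the hydrodynamic regime.

PACS numbers: 72.10.Bg, 05.40.-a, 02.10.Yn

Random matrix theory applies so widely because local spectral statistics depend on little besides the repulsion exponent $\beta$. The same is true of the motion of levels under an external perturbation. Simons and Altshuler [1] computed the parametric density correlator in the bulk of the spectrum for $\beta=1,2,4$. It was soon identified with the dynamical correlator of Dyson's Brownian motion model, or equivalently of the Calogero-Sutherland gas [2]. Ha, and Lesage, Pasquier and Serban [3], then used Jack polynomials to extend it to rational $\beta$.

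Transmission eigenvalues lead to a different problem, since flux conservation gives their spectrum a hard edge. Macêdo [4] proposed a Brownian motion model for them and solved it for $\beta=2$, where it maps onto free fermions. For other $\beta$ he obtained the hydrodynamic limit. The $\beta=2$ solution has since been recovered by supersymmetry [5] and extended to all correlation functions and to other initial conditions [6].

Less is known when the fermions interact. There are asymptotic results from boundary conformal field theory and replicas [7]. At equal times there are exact formulas for even $\beta$ [8] and a limit theorem for all $\beta$ [9]. At the soft edge, multi-time Laplace transforms are known for all $\beta$ [10]. To our knowledge, no exact parametric two-point function at the hard edge has been published for dynamics with $\beta\ne2$.

In this letter we obtain that function for all $\beta>0$. The obstacle is the loss of translation invariance. In the bulk, a matrix element of the density is a plane wave times an explicit product, whereas near the edge it is an unknown function of position. We determine it through a Rodrigues formula, Eq. (23) below, whose large $N$ limit can be controlled.

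The model of Ref. 4 has the equilibrium distribution

$$
\mathcal P_0\propto e^{-\beta W}=\prod_{i<j}|x_i^2-x_j^2|^\beta\prod_{i=1}^N x_i^{\beta\alpha+1}e^{-\beta cx_i^2/2},\qquad x_i>0. \tag{1}
$$

We allow any $\alpha>-2/\beta$; conductors correspond to $\alpha=0$. A perturbation $\delta u$ acts as a time $\tau=\delta u^2$ in the equation

$$
\gamma\frac{\partial\mathcal P}{\partial\tau}=\sum_i\frac{\partial}{\partial x_i}\Big(\mathcal P\frac{\partial W}{\partial x_i}+\frac1\beta\frac{\partial\mathcal P}{\partial x_i}\Big), \tag{2}
$$

with zero flux at the boundaries. We put $c=\pi^2\rho_0^2/4N$ and use the variables

$$
X=\pi\rho_0x,\qquad \xi=X^2,\qquad T=\pi^2\rho_0^2\,\delta u^2/2\gamma .
$$

The two-point function of the stationary process is defined by

$$
\lim_{N\to\infty}{\rm cov}\Big(\sum_i\chi_1(X_i(0)),\sum_i\chi_2(X_i(T))\Big)=\iint\chi_1(X)\chi_2(X')S(X,X',T)\,dX\,dX', \tag{3}
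$$

for smooth $\chi_1,\chi_2$ of compact support in $(0,\infty)$. Macêdo's result for $\beta=2$ reads

$$
S=XX'\int_0^1\! s\,ds\int_1^\infty\! t\,dt\;J_\alpha(sX)J_\alpha(tX)J_\alpha(sX')J_\alpha(tX')\,e^{-T(t^2-s^2)}. \tag{4}
$$

Its generalization requires some notation. Let

$$
\theta=\beta/2,\qquad a=\theta\alpha>-1,\qquad \nu=\alpha-1+2/\beta>-1 .
$$

For a partition $\kappa$ with transpose $\kappa'$, let $\zeta_{ij}=j-1-\theta(i-1)$ and $h_{ij}=\kappa_i-j+\theta(\kappa_j'-i)$. Define

$$
(z)_\kappa=\prod(z+\zeta_{ij}),\quad H_\kappa=\prod(h_{ij}+1),\quad H'_\kappa=\prod(h_{ij}+\theta),\quad m(\kappa)=\frac{[(0)'_\kappa]^2}{H_\kappa H'_\kappa}. \tag{5}
$$

The products run over the boxes $(i,j)$ of $\kappa$, and $(0)'_\kappa$ is the product of the $\zeta_{ij}$ with the box $(1,1)$ omitted. We write $P_\kappa$ for the monic Jack polynomial with Macdonald's parameter $1/\theta$ [11], $\tilde P_\kappa$ for the same polynomial with $\theta\to1/\theta$, and $\Delta$ for the Vandermonde product.

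An *excitation* $\omega$ consists of particle parameters $A_1\ge A_2\ge\dots\ge0$, hole parameters $B_1\ge B_2\ge\dots\ge0$, and an energy $E$ such that $E_0=E-\sum A_k-\sum B_j\ge0$. Convergence of excitations means convergence of $E$ and of each $A_k$ and $B_j$. The symbol $\kappa/N$ denotes the excitation with $A_k=(\kappa_k-k+\frac12)_+/N$, $B_j=(\kappa'_j-j+\frac12)_+/N$ and $E=|\kappa|/N$. We set

$$
\phi_\omega(w)=e^{-E_0w}\frac{\prod_j(1-B_jw)}{\prod_k(1+A_kw/\theta)^\theta},\qquad t_k^2=1+A_k/\theta,\qquad s_j^2=1-B_j. \tag{6}
$$

The numbers $\theta n\,m(\kappa)$ with $|\kappa|=n$ are the $z,z'\to0$ limit of Kerov's measures $n!\,(z)_\kappa(z')_\kappa/[(zz'/\theta)_nH_\kappa H'_\kappa]$. They therefore form a coherent sequence of probability distributions (Propositions 1.1 and 1.5 of Ref. 12). For any such sequence, the law of $\kappa/n$ converges weakly to a probability measure $\Pi$ on excitations of unit energy (Ref. 13; Theorems 1.6 and 1.8 of Ref. 12). Here $\Pi$ is fixed by the moments

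$$
\int P_\kappa\,d\Pi=\frac{\theta\,[(0)'_\kappa]^2}{(|\kappa|-1)!\,H'_\kappa},
$$

where the first power sum is set to 1 and the $l$th to $\sum A_k^l+(-\theta)^{l-1}\sum B_j^l$. Writing $\omega=E\hat\omega$, we define

$$
M(d\omega)=\phi_\omega(1)^\nu\;\mathbf 1_{\{B_1<1\}}\;\frac{dE}{\theta E}\,\Pi(d\hat\omega). \tag{7}
$$

Ramírez and Rider [9] proved that any fixed number of the lowest $\xi_i$ converge jointly in law as $N\to\infty$, for all $\beta>0$ and $\nu>-1$. With $\langle\cdots\rangle_\infty$ the average over this static point process, let

$$
\Psi_\omega(y)=\Big\langle\prod_i\phi_\omega\Big(\frac y{y+\xi_i}\Big)\Big\rangle_\infty\quad(y>0),\qquad
f_\omega(X)=-\frac1\pi\frac{\partial}{\partial X}\,{\rm Im}\,\Psi_\omega(-X^2+i0). \tag{8}
$$

Our main result is the following. *For every $\beta>0$ and $\alpha>-2/\beta$, the function $\Psi_\omega$ continues analytically to the plane cut along the negative axis, and across both banks of the cut. For $T>0$ the limit (3) exists, and*

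$$
S(X,X',T)=\int M(d\omega)\,e^{-TE}f_\omega(X)f_\omega(X'). \tag{9}
$$

*The integral converges absolutely and locally uniformly. Moreover, with $D(y)=\sum_i\ln(y+\xi_i)$, the resolvents $D'(y)$ satisfy*

$$
\lim_{N\to\infty}{\rm cov}\big(D'(y)|_0,\,D'(y')|_T\big)=\int M(d\omega)\,e^{-TE}\,\Psi'_\omega(y)\Psi'_\omega(y') \tag{10}
$$

*for all $y,y'$ in the cut plane.* The right side of (9) depends on the system only through $\beta$ and $\alpha$.

Our second result evaluates $M$ and $\Psi$ for rational $\beta$. *Let $\theta=p/q$ in lowest terms. Then $M$ is concentrated on excitations with $q$ particles, $p$ holes and $E=\theta\sum t_k^2-\sum s_j^2$. On the region $t_1>\dots>t_q>1>s_p>\dots>s_1>0$,*

$$
M=C_{pq}\frac{|\Delta(t^2)|^\beta|\Delta(s^2)|^{4/\beta}}{\prod_{k,j}(t_k^2-s_j^2)^2}\prod_{k=1}^q\frac{(t_k^2-1)^{\theta-1}}{t_k^{\beta\nu}}\,d(t_k^2)\prod_{j=1}^p(1-s_j^2)^{1/\theta-1}s_j^{2\nu}\,d(s_j^2), \tag{11}
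$$

$$
C_{pq}=\theta^{-pq}\,[(0)'_{(p^q)}]^2\prod_{k=1}^q\frac{\Gamma(\theta)}{\Gamma(k\theta)^2}\prod_{j=1}^p\frac{\Gamma(1/\theta)}{\Gamma(j/\theta)^2}, \tag{12}
$$

*where $(p^q)$ is the rectangle with $q$ rows of length $p$. In terms of*

$$
\mathcal F_n(v,w)=\sum_{\kappa'_1\le n}\frac{P_\kappa(v)P_\kappa(w)}{H_\kappa P_\kappa(1^n)},\qquad Z_n(z)=\prod_{j=1}^n\frac{\Gamma(z-\theta(j-1))\,\Gamma(1+j\theta)}{\Gamma(1+\theta)}, \tag{13}
$$

*the average (8) is the $q$-fold integral*

$$
\Psi_\omega(y)=\frac1{Z_q(\theta q+\theta\nu)}\int_{\mathbb R_+^q}\!dz\,|\Delta(z)|^\beta\prod_kz_k^ae^{-z_k}\;\mathcal F_q\Big(-\frac{\theta^2yt^2}4,\frac1z\Big)\,\Phi\Big(\frac{\theta^2ys^2}4;z\Big). \tag{14}
$$

*Here $\Phi$ is the entire function of $U=(U_1,\dots,U_p)$ given by*

$$
\Phi(U;z)=\sum_{\mu_1\le p}\frac{\tilde P_{\mu'}(U)\,P_\mu[z]}{[\mu]},\qquad[\mu]=\prod_{(i,j)\in\mu}(a+p-\zeta_{ij}), \tag{15}
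$$

*and $P_\mu[z]$ is $P_\mu$ with its $l$th power sum set to $\sum_kz_k^{-l}+\delta_{l1}/\theta$. The value at $y=-X^2+i0$ is obtained by moving each $z_k$ to the contour $e^{i\pi/3}\sigma[1+i/(1+\sigma)]$, $\sigma>0$.*

Apart from the factors containing $\nu$, (11) is the bulk weight of Ref. 3. Those factors and the functions $f_\omega$ carry the effect of the edge.

The result simplifies in several cases. For even $\beta$ we have $q=1$, and $\Phi=\sum_{l=0}^\theta\Phi_l(U)z^{-l}$ is a polynomial in $1/z$. The integral (14) is then a finite sum of Bessel functions $K$, and its discontinuity gives

$$
f_\omega(X)=\frac1{\Gamma(a+1)}\frac\partial{\partial X}\sum_{l=0}^{\theta}\Phi_l\Big(-\frac{\theta^2X^2s^2}4\Big)\Big(\frac{\theta Xt}2\Big)^{a+1-l}J_{a+1-l}(\theta Xt). \tag{16}
$$

The symplectic case is $\theta=2$, with $C_{21}=1/4$.

For $\beta=2/q$ we have $p=1$, and the $P_\mu$ in (15) are the elementary symmetric functions $e_l$. With $y=k^2$ the series sums to

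$$
\Phi=\Gamma(\nu+1)\Big(\frac{ks}2\Big)^{-\nu}\sum_{l=0}^qe_l(1/z)\Big(\frac{\theta ks}2\Big)^lI_{\nu+l}(ks). \tag{17}
$$

In the orthogonal case $C_{12}=1$, and the remaining kernel is also a classical function:

$$
\mathcal F_2(v,w)=e^{(v_1+v_2)(w_1+w_2)/2}\,I_0\big(\tfrac12(v_1-v_2)(w_1-w_2)\big)\qquad(\beta=1). \tag{18}
$$

For $\beta=2$, Eqs. (16) and (17) give $f_\omega=\frac12(t/s)^\alpha(t^2-s^2)XJ_\alpha(sX)J_\alpha(tX)$, while $M=4st\,(s/t)^{2\alpha}(t^2-s^2)^{-2}ds\,dt$. Thus (9) reduces to (4), including its normalization.

We turn to the derivation. Throughout, $\langle\cdots\rangle$ is the average with (1), and $C$ denotes constants independent of $N$.

We use the following standard facts [11]. The coefficients of $P_\kappa$ are nonnegative, $P_\kappa(1^n)=(n\theta)_\kappa/H'_\kappa$, and the Cauchy and dual Cauchy identities hold:

$$
\prod_{i,k}(1-v_iw_k)^{-\theta}=\sum_\kappa\frac{H'_\kappa}{H_\kappa}P_\kappa(v)P_\kappa(w),\qquad\prod_{i,k}(1+v_iw_k)=\sum_\kappa P_\kappa(v)\tilde P_{\kappa'}(w).
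$$

We also use the properties of $\mathcal F_n$ given in Ref. 14. It is positive for real arguments and obeys $\mathcal F_n(v+1,w)=e^{\sum w_i}\mathcal F_n(v,w)$. For $w\ge0$ it obeys $|\mathcal F_n(-v,w)|\le\exp(-\min_i{\rm Re}\,v_i\cdot\sum_i w_i)$. For $z>\theta(n-1)$ and ${\rm Re}\,v_i>0$,

$$
\int_{\mathbb R_+^n}\mathcal F_n(-v,w)P_\kappa(w)\,|\Delta(w)|^\beta\prod_iw_i^{z-\theta(n-1)-1}dw=Z_n(z)\,(z)_\kappa P_\kappa(1/v)\prod_iv_i^{-z}. \tag{19}
$$

The first step is an exact solution at finite $N$. In the variables $r_i=\theta\xi_i/4N$ the equilibrium weight is $|\Delta(r)|^\beta\prod r_i^ae^{-r_i}$, and the generator of (2), per unit $T$, is

$$
\frac1N\sum_i\Big[r_i\partial_i^2+(a+1-r_i)\partial_i+\beta\sum_{j\ne i}\frac{r_i}{r_i-r_j}\partial_i\Big].
$$

Put $b=\theta(N+\nu)$, $\Omega_\kappa=P_\kappa/P_\kappa(1^N)$ and $d_\kappa=(N\theta)_\kappa/H_\kappa H'_\kappa$. Define binomial coefficients by $\Omega_\lambda(1+v)=\sum_\kappa\binom\lambda\kappa\Omega_\kappa(v)$. A complete set of symmetric eigenfunctions is given by the generalized Laguerre polynomials [15],

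$$
\mathcal L_\kappa=\sum_\mu(-1)^{|\mu|}\binom\kappa\mu\frac{\Omega_\mu(r)}{(b)_\mu},\qquad\langle\mathcal L_\kappa\mathcal L_\lambda\rangle=\frac{\delta_{\kappa\lambda}}{d_\kappa(b)_\kappa}. \tag{20}
$$

Here $\kappa$ has at most $N$ rows, and the eigenvalue is $-|\kappa|/N$. Since $v\to1-v$ is an involution, (20) inverts to $\Omega_\lambda=(b)_\lambda\sum_\kappa(-1)^{|\kappa|}\binom\lambda\kappa\mathcal L_\kappa$. Hence

$$
\langle\Omega_\lambda\mathcal L_\kappa\rangle=\frac{(-1)^{|\kappa|}}{d_\kappa(b)_\kappa}\binom\lambda\kappa\langle\Omega_\lambda\rangle. \tag{21}
$$

Expanding the shift property of $\mathcal F_N$ gives $e^{\sum w_i}d_\kappa\Omega_\kappa(w)=\sum_\lambda\binom\lambda\kappa d_\lambda\Omega_\lambda(w)$. Applying (19) at the point $1/v$ yields a form of Macdonald's transformation formula [11],

$$
\sum_\lambda\binom\lambda\kappa(z)_\lambda d_\lambda\Omega_\lambda(v)=(z)_\kappa d_\kappa\,\Omega_\kappa\Big(\frac v{1-v}\Big)\prod_i(1-v_i)^{-z}. \tag{22}
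$$

It holds for all $z$, since each Taylor coefficient is a polynomial in $z$.

Now set $v=-\xi/y$. We expand $\prod(1+\xi_i/y)^{-z}$ using (22) with $\kappa=\emptyset$, project on $\mathcal L_\kappa$ using (21), and resum using (22). As formal series in $1/y$,

$$
\Big\langle\mathcal L_\kappa\prod_i(1+\xi_i/y)^{-z}\Big\rangle=\frac{(z)_\kappa}{(b)_\kappa}\Big\langle\Omega_\kappa\Big(\frac\xi{\xi+y}\Big)\prod_i(1+\xi_i/y)^{-z}\Big\rangle .
$$

For $\kappa\neq\emptyset$, the term linear in $z$ is the Rodrigues formula

$$
\langle D(y)\,\mathcal L_\kappa\rangle=-\frac{(0)'_\kappa}{(b)_\kappa}\Psi_\kappa(y),\qquad\Psi_\kappa(y)=\Big\langle\Omega_\kappa\Big(\frac\xi{\xi+y}\Big)\Big\rangle. \tag{23}
$$

To see that (23) is an identity between functions, let $\tilde y=\theta y/4N$ and write

$$
\ln\Big(1+\frac r{\tilde y}\Big)=\int_0^\infty\! e^{-\tilde y\sigma}\frac{1-e^{-\sigma r}}\sigma\,d\sigma,\qquad
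\prod_{l=1}^n\frac1{r_{i_l}+\tilde y}=\int_0^\infty\! d\sigma\,e^{-\tilde y\sigma}\sigma^{n-1}\!\int\! dw\,e^{-\sigma\sum w_lr_{i_l}},
$$

where $w$ runs over the unit simplex. The weight contains $e^{-\sum r_i}$, so both sides of (23) are Laplace transforms of functions analytic for ${\rm Re}\,\sigma>-1$. Equality of the formal series says that these functions have the same Taylor series at $\sigma=0$. They therefore coincide, which proves (23).

The eigenfunction expansion now gives

$$
{\rm cov}\big(D(y)|_0,D(y')|_T\big)=\sum_{\kappa\ne\emptyset}m(\kappa)R_\kappa\,e^{-T|\kappa|/N}\Psi_\kappa(y)\Psi_\kappa(y'),\qquad R_\kappa=\frac{(N\theta)_\kappa}{(N\theta+\nu\theta)_\kappa}, \tag{24}
$$

where $R_\kappa$ is set to zero if $\kappa$ has more than $N$ rows. The same formula holds with $D'$ and $\Psi'_\kappa$.

To take the limit we need bounds uniform in $N$. Let $g_i=y/(y+\xi_i)$ and $g(y)=\sum_i g_i$, with $y>0$. Integration by parts along the vector field $\sum r_ig_i\partial_i$ gives, for any smooth $Q$, the loop equation

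$$
\Big\langle\Big[\theta g^2+(1-\theta)\sum_ig_i^2+(a+\tilde y)g-\frac{\theta y}4\Big]Q(g)\Big\rangle=\Big\langle Q'(g)\sum_ig_i^2(1-g_i)\Big\rangle. \tag{25}
$$

Take $Q=e^{\lambda g^2}$ with $0\le\lambda\le\theta$. The right side is at most $\frac\theta2\langle g^2Q\rangle$, and the square bracket is at least $\theta g^2-(1+\theta)g-\theta y/4$. Hence $\langle g^2Q\rangle\le(y+K)\langle Q\rangle$, with $K=4(1+1/\theta)^2$. Setting $\lambda=0$, or integrating over $\lambda$, we find

$$
\langle g(y)^2\rangle\le y+K,\qquad\langle e^{\theta g(y)^2}\rangle\le e^{\theta(y+K)}. \tag{26}
$$

At most $2g(L)$ levels lie below $L$, and the levels above $L$ contribute at most $2yg(L)/L$ to $g(y)$. With the levels in increasing order, (26) therefore gives

$$
\Big\langle\sum_{i>n}g_i\Big\rangle\le\frac{2y\sqrt{L+K}}L+\frac{4(L+K)}n .
$$

On choosing $L=\sqrt n$, this tends to zero as $n\to\infty$, uniformly in $N$.

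We can now find the limit of the form factors. Okounkov and Olshanski (Theorem 1.1 of Ref. 16) proved that if $\kappa/N\to\omega$, then for fixed $n$

$$
\Omega_\kappa(v_1,\dots,v_n,1,\dots,1)\to\prod_{i\le n}\phi_\omega(1-v_i)
$$

uniformly for $|v_i|=1$. By the maximum principle the same holds for $|v_i|\le1$.

Positivity of the coefficients gives $0\le\partial_i\Omega_\kappa\le|\kappa|/N$ on $[0,1]^N$. Replacing the arguments $1-g_i$ with $i>n$ by 1 thus changes $\Omega_\kappa$ by at most $(|\kappa|/N)\sum_{i>n}g_i$. The product in (8) obeys the same estimate, because $1-Ew\le\phi_\omega(w)\le1$ on $[0,1]$. Together with Ref. 9, this proves $\Psi_\kappa(y)\to\Psi_\omega(y)$ for $y>0$.

Since $|\Psi_\kappa|\le1$ for ${\rm Re}\,y>0$, Vitali's theorem gives convergence of the derivatives. Cauchy's estimate and the bound on $\partial_i\Omega_\kappa$ also give

$$
|y\Psi'_\kappa(y)|\le\min\big(1,\;\sqrt{y+K}\,|\kappa|/N\big),\qquad y>0. \tag{27}
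$$

Next we treat the weights in (24). By the definition of $\Pi$, the masses $m(\kappa)$ placed at $\kappa/N$ converge weakly to $dE\,\Pi(d\hat\omega)/\theta E$ on every range $\epsilon\le E\le\Lambda$. If $\kappa/N\to\omega$ with $B_1<1$, then

$$
\ln R_\kappa=-\nu\sum_{(i,j)\in\kappa}\frac1{N+\zeta_{ij}/\theta}+O(1/N)\;\to\;\nu\ln\phi_\omega(1). \tag{28}
$$

Indeed, row $k$ contributes $\theta\ln(1+A_k/\theta)$ to the sum and column $j$ contributes $-\ln(1-B_j)$. The boxes outside the first $n$ rows and columns have $|\zeta_{ij}|\le CN/n$, and contribute $E_0$ as $n\to\infty$. If $B_1>1$, then $R_\kappa$ eventually vanishes. The set $B_1=1$ has measure zero, because of the integration over $E$.

For $\nu\ge0$ we have $R_\kappa\le1$. For $\nu<0$, which includes symplectic conductors, $R_\kappa$ is unbounded and we need uniform integrability. Letting $y=y'\to0$ in (23) and using Parseval's identity gives

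$$
\sum_\kappa m(\kappa)R_\kappa={\rm var}\sum_i\ln r_i=\frac{\partial^2\ln Z_N(b)}{\partial b^2}=\frac{\ln N}\theta+O(1).
$$

For $\epsilon<1$ the terms with $|\kappa|<\epsilon N$ have $R_\kappa\ge1$, so they contribute at least $\theta^{-1}\ln(\epsilon N)$. The sum over $|\kappa|\ge\epsilon N$ is therefore bounded in $N$, for every $\nu\in(-1,0)$.

Choose $\eta>1$ with $\eta\nu>-1$. Bernoulli's inequality, applied to each box, gives $R_\kappa(\nu)^\eta\le R_\kappa(\eta\nu)$. Hence $\sum_{|\kappa|\ge\epsilon N}m(\kappa)R_\kappa^\eta$ is bounded, as required.

Small energies are controlled by (27), since $R_\kappa\le C$ for $|\kappa|\le N/2$. Large energies are controlled by $e^{-TE}$, since each unit interval of $E$ above $\frac12$ has bounded mass. This proves (10) for $y,y'>0$. The same proof applies, for any $T\ge0$, to the sum and the integral truncated to $E\le\Lambda$.

To reach the density we must continue $\Psi_\omega$ to negative $y$. Fix $Y\ge1$, let $E\le\Lambda$ with $\Lambda\ge1$, and put $L=1+\Lambda/\theta$ and $\ell_i=L/(L+\xi_i)$. In the finite $N$ average of the product in (8), substitute $\xi_i\to\tilde\xi_i=\xi_i(1+\eta\ell_i)$. For real $\eta>-1$ this is a change of variables, which multiplies the weight by

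$$
\mathcal J=e^{-\eta\theta L(1-g(L)/N)/4}\prod_i(1+\eta\ell_i)^a(1+\eta\ell_i^2)\prod_{i<j}(1+\eta\ell_i\ell_j)^\beta. \tag{29}
$$

For $y>0$ the transformed integral is analytic in ${\rm Re}\,\eta>-1$ and constant on the real axis. We may therefore set $\eta=i$. Then $\langle\mathcal J\rangle=1$ and $|\mathcal J|\le\exp[\frac\theta2g(L)^2+Cg(L)]$.

Let $2\delta=\arctan[1/(1+2Y)]$, and consider the sector $0<|y|<Y$, $-\delta<\arg y<\pi+\delta$. We claim that in this sector

$$
\Big|\frac y{\tilde\xi_i+\sigma y}\Big|\le C\ell_i\qquad(1\le\sigma\le L),
$$

with $C$ independent of $\Lambda$. If $\xi_i\ge2YL$, this follows from $|\tilde\xi_i+\sigma y|\ge\xi_i/2$. Otherwise $\ell_i>1/(1+2Y)$ and $2\delta\le\arg\tilde\xi_i\le\pi/4$, so that $|\tilde\xi_i+\sigma y|\ge|y|\sin\delta$.

With $w=y/(y+\tilde\xi_i)$ we have $\ln(1+A_kw/\theta)=\int_1^{t_k^2}y\,d\sigma/(\tilde\xi_i+\sigma y)$, and $t_k^2\le L$. The transformed product is consequently analytic in the sector, and it differs from 1 by at most $e^{CEg(L)}-1$. We average with $\mathcal J$, use (26), and let $N\to\infty$ by Vitali's theorem. This continues $\Psi_\omega$ to the sector, with

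$$
|\Psi_\omega(y)-1|\le E\,e^{C\Lambda^2}. \tag{30}
$$

The lower half plane follows by reflection.

The bound (30) grows too fast for use in (9), but it can be combined with a second estimate. Let $d(y)$ be the distance from $y$ to the cut. For $|y|\le Y$ we have $|D'(y)|\le Cg(1)/d(y)$, so Parseval's identity and (26) give

$$
\sum_\kappa m(\kappa)R_\kappa|\Psi'_\kappa(y)|^2\le C/d(y)^2 .
$$

By Vitali's theorem the truncated sums converge throughout the cut plane. Their limits are the truncated integrals, which are analytic by (30). The tails $E>\Lambda$ are uniformly $O(e^{-T\Lambda})$, so (10) holds in the whole cut plane. Taking $T=0$ and $y'=\bar y$ in the truncated identity gives

$$
V(y)\equiv\Big(\int_{E\le\Lambda}|\Psi'_\omega(y)|^2\,M(d\omega)\Big)^{1/2}\le\frac C{d(y)}. \tag{31}
$$

We interpolate between (30) and (31), as in the semiclassical maximum principle [17]. Consider a half disc of small fixed radius, centred at $-X^2+i\Lambda^{-2}$ and lying below its diameter. Continue $\Psi_\omega$ into it from above. The function $\ln V$ is subharmonic there. It is at most $\ln(C\Lambda^2)$ on the diameter by (31), and at most $C\Lambda^2$ on the arc by (30). Seen from $-X^2+i\epsilon$ with $0\le\epsilon\le\Lambda^{-2}$, the arc has harmonic measure $O(\Lambda^{-2})$. Using (31) directly for larger $\epsilon$, we obtain

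$$
V(-X^2+i\epsilon)\le C\Lambda^2\qquad(0\le\epsilon\le1), \tag{32}
$$

locally uniformly in $X>0$. For $T>0$, the integral in (10) therefore converges absolutely and locally uniformly up to both banks of the cut.

Finally, write a test function as $\chi(\xi)$ and let

$$
\chi_\epsilon(\xi)=-\frac1\pi\,{\rm Im}\int\frac{\chi(\xi')\,d\xi'}{\xi-\xi'+i\epsilon}.
$$

Then $\sup_{\xi\ge0}(1+\xi)|\chi_\epsilon-\chi|\to0$ as $\epsilon\to0$. By (26), $\sum\chi_\epsilon(\xi_i)$ approximates $\sum\chi(\xi_i)$ in mean square, uniformly in $N$. Applying (10) to $\chi_\epsilon$ and letting $\epsilon\to0$ proves (9).

We now take $\theta=p/q$ and derive (11). The calculation follows Ref. 3, and we add an estimate showing that no weight is lost in the limit.

Since $\zeta_{q+1,p+1}=0$, only diagrams without that box contribute. Let $q'=\min(q,\kappa'_1)$ and $p'=\min(p,\kappa_{q'})$. Then $\kappa$ is a rectangle with $q'$ rows and $p'$ columns, with a partition $\lambda$ attached on the right and the transpose of a partition $\mu$ attached below. From (5),

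$$
m(\kappa)=[(0)'_{(p'^{\,q'})}]^2\;\frac{(p')_\lambda^2}{H_\lambda H'_\lambda}\;\Big[\frac{(q')_\mu^2}{H_\mu H'_\mu}\Big]_{\theta\to1/\theta}\;\prod_{k\le q',\,j\le p'}\frac1{(h_{kj}+1)(h_{kj}+\theta)},
$$

where $h_{kj}=\lambda_k+\theta\mu_j+O(1)$. If $\lambda$ has at most $n$ rows and $l_k=\lambda_k+\theta(n-k)$, then

$$
H_\lambda H'_\lambda=\prod_k\frac{\Gamma(l_k+1)\Gamma(l_k+\theta)}{\Gamma(\theta)}\prod_{i<k}\frac{\Gamma(l_i-l_k+1-\theta)\,\Gamma(l_i-l_k)}{\Gamma(l_i-l_k+1)\,\Gamma(l_i-l_k+\theta)}.
$$

When the parts and their differences are large, Stirling's formula gives

$$
\frac{(z)_\lambda^2}{H_\lambda H'_\lambda}\simeq|\Delta(\lambda)|^\beta\prod_{k=1}^n\frac{\Gamma(\theta)\,\lambda_k^{2(z-n\theta)+\theta-1}}{\Gamma(z-\theta(k-1))^2}. \tag{33}
$$

For $(p',q')=(p,q)$, Eqs. (33) and (28) give (11) and (12).

The same Gamma functions show that for all contributing diagrams, with $\bar\lambda_k=\lambda_k+1$ and $\bar\mu_j=\mu_j+1$,

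$$
m(\kappa)\le C\prod_k\bar\lambda_k^{\,2p'-\theta(2k-1)-1}\prod_j\bar\mu_j^{\,2q'-(2j-1)/\theta-1}\prod_{k,j}\max(\bar\lambda_k,\bar\mu_j)^{-2}.
$$

Arrange these $p'+q'$ variables as $n_1\ge n_2\ge\cdots$, and append a final entry 1. Suppose that the $l$ largest comprise $k_l$ of the $\bar\lambda$'s and $j_l$ of the $\bar\mu$'s. Adding exponents, we find that a block in which each variable ranges over a factor of 2 has mass at most

$$
C\prod_l(n_{l+1}/n_l)^{(\theta k_l-j_l)^2/\theta}.
$$

Because $p$ and $q$ are coprime, every exponent is positive unless $(k_l,j_l)=(q,p)$. We sum these geometric series with $n_1$ of order $N$. The diagrams with $(p',q')\ne(p,q)$ have total mass tending to zero. Those with a variable below $\epsilon N$ have mass bounded by a positive power of $\epsilon$. This completes the proof of (11).

For (14), put $U_j=\theta^2ys_j^2/4$ and $v_k=\tilde yt_k^2$. Since $p=\theta q$,

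$$
\phi_\omega\Big(\frac y{y+\xi}\Big)=\prod_j\Big(r+\frac{U_j}{N\theta}\Big)\prod_k(r+v_k)^{-\theta}.
$$

We exchange the $N$ levels for $q$ variables, in the spirit of known dualities for characteristic polynomials [18]. Equation (19) and the Cauchy identity give

$$
\prod_{i,k}(r_i+v_k)^{-\theta}=\frac1{Z_q(N\theta)}\int_{\mathbb R_+^q}\mathcal F_q(-v,w)\,\mathcal F_N(-r,w)\,|\Delta(w)|^\beta\prod_kw_k^{\theta(N-q+1)-1}dw. \tag{34}
$$

Here $w$ is padded with zeros when it serves as an $N$-vector. The identity follows term by term for large $v$, and then for all $v>0$ by analyticity.

We expand the numerator by the dual Cauchy identity. Let $\lambda$ be the complement of $\mu$ in the rectangle $(p^N)$. Then $P_\mu(1/r)\prod r_i^p=P_\lambda(r)$ and $(b)_\lambda=(b)_{(p^N)}/[\mu]$. Averaging over $r$ by (19) gives

$$
\Big\langle\prod_i\phi_\omega\Big\rangle=\frac{(b)_{(p^N)}}{Z_q(N\theta)}\int dw\,|\Delta(w)|^\beta\prod_k\frac{w_k^{\theta(N-q+1)-1}}{(1+w_k)^{b+p}}\,\mathcal F_q(-v,w)\sum_\mu\frac{\tilde P_{\mu'}(U)}{[\mu]}P_\mu\Big(\frac{1+w}{N\theta}\Big). \tag{35}
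$$

Because $p=\theta q$, the factor $(b)_{(p^N)}$ telescopes to $\prod_{k=0}^{q-1}\Gamma(a+1+\theta(N+k))/\Gamma(a+1+\theta k)$. The prefactor in (35) is thus asymptotic to $(N\theta)^{q(a+1)+\theta q(q-1)}/Z_q(\theta q+\theta\nu)$. The substitution $w_k=N\theta/z_k$ cancels this power and leaves the weight $|\Delta(z)|^\beta\prod z_k^a(1+z_k/N\theta)^{-b-p}$.

Each term of the sum tends to the corresponding term of (15). Every factor of $[\mu]$ is at least $a+1$, so the dual Cauchy identity bounds the sum by $C\prod(1+1/z_k)^p$. The same bound at $2U$ controls its tail. At small $z_k$ we have $\mathcal F_q\le\exp(-\theta^2y\sum z_k^{-1}/4)$. At large $z_k$ we have $(1+z_k/N\theta)^{-b-p}\le(1+z_k/n)^{-n}$ for any fixed $n\le N\theta$. Dominated convergence now gives (14).

To move the contour, take $\arg y=\pi/4$ and substitute $z=e^{i\psi}\sigma[1+\eta/(1+\sigma)]$. As with (29), the integral does not change when $\psi$ goes from $0$ to $\pi/3$ and $\eta$ goes from $0$ to $i$. Convergence at the origin is ensured by the shift property and the bound on $\mathcal F_q$, which give $|\mathcal F_q|\le C\exp[-\theta^2t_q^2\sum{\rm Re}(y/z_k)/4]$. The final contour leaves the origin at the angle $7\pi/12$, so the integral is analytic for $\pi/12<\arg y<13\pi/12$. This range includes the upper bank of the cut.

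As an application, consider the conductance of the model, $G=\sum_i(1+x_i^2)^{-1}$. It equals $g(y)$ at $y=\pi^2\rho_0^2$. By (10), its correlator for all $\beta$, all $\rho_0$ and all $\delta u\ne0$ is

$$
F(\delta u)=\int M(d\omega)\,e^{-TE}\,\big[y\Psi'_\omega(y)\big]^2,\qquad y=\pi^2\rho_0^2. \tag{36}
$$

The hydrodynamic regime is the limit $\rho_0\to\infty$ at fixed $T/\sqrt y=\pi\delta u^2/2\mathcal E_c^2$, where $\mathcal E_c^2=\gamma/\rho_0$. After $N\to\infty$, Eq. (25) with $Q=1$ and $Q=g^2$, together with (26), gives $\langle(g^2-y/4)^2\rangle_\infty=O(y^{3/2})$. Hence $g/\sqrt y\to\frac12$ in probability.

Put $E=k/\sqrt y$. Since $\ln\phi_\omega(w)=-Ew[1+O(E)]$, we find $\Psi_\omega(\sigma y)\to e^{-k\sqrt\sigma/2}$ for $\sigma>0$. Vitali's theorem then gives $y\Psi'_\omega(y)\to-\frac k4e^{-k/2}$. Dominated convergence, based on (27), yields

$$
F(\delta u)\to\int_0^\infty\frac{dk}{\theta k}\,\frac{k^2}{16}\,e^{-k(1+T/\sqrt y)}=\frac1{8\beta}\Big(1+\frac\pi2\frac{\delta u^2}{\mathcal E_c^2}\Big)^{-2}. \tag{37}
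$$

The formula obtained in Ref. 4 by linearizing the hydrodynamic equation is thus a limit of the exact result.

To summarize, we have found the hard-edge parametric two-point function of the Laguerre Brownian motion model for all $\beta$ and $\alpha$. For rational $\beta$ it is given by the finite-dimensional integrals (9), (11) and (14). For irrational $\beta$ the formula is exact, but the integral over excitations is infinite-dimensional and the form factor remains an equilibrium average. The same function is the imaginary-time density correlator of the Calogero-Sutherland gas next to a wall. Its application to real conductors rests on the assumptions of Ref. 4, which we have not reexamined.
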